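\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\b{\mathfrak{b}}
\def\n{\mathfrak{n}}
\def\t{\mathfrak{t}}
\def\m{\mathfrak{m}}
\def\ol{\overline}
\def\wh{\widehat}
\def\lb{\llbracket}
\def\rb{\rrbracket}
\def\Nq{\mathbf{N}q}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
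\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\title{Galois deformation spaces with no geometric points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group and $F$ a number field. Let $\ol\rho:\Gamma_F\to G(k)$ be a nearly ordinary mod $p$ representation with large image which is not odd. Under regularity conditions at $p$, we construct nearly ordinary universal deformation spaces for $\ol\rho$ which have the expected dimension, assumed non-negative, and which contain no Hodge--Tate point. In particular they contain no geometric point. If $F$ has a complex place, we also construct formally smooth spaces with no point of parallel Hodge--Tate weight. For certain CM fields, Childers had constructed formally smooth spaces in which the geometric points of parallel weight have positive codimension for the rigid topology. The main step is to show that auxiliary primes allow one to prescribe the equations of the global deformation ring inside the local one to any finite order.
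\end{abstract}

\maketitle

\section{Introduction}

\subsection{Automorphic points in families}
Let $k$ be a finite field of characteristic $p$, and let $\O=W(k)$. Under mild hypotheses, modular points are dense in the deformation space of an odd representation $\Gamma_\Q\to\GL_2(k)$ \cite{gm,bockle}. Over a field with a complex place, the Hodge--Tate weights of an automorphic point should be \emph{parallel}, that is, they should obey Hodge symmetry. One therefore expects most families to contain few automorphic points.

For $F$ imaginary quadratic, Calegari and Mazur \cite[Thm.~1.5 and \S7]{cm} constructed nearly ordinary families $\Gamma_F\to\GL_2(\O\lb X\rb)$ and asserted that only finitely many specializations have parallel weight. Loeffler \cite{loeffler} pointed out a gap. The twists of parallel weights by finite order characters are Zariski dense in weight space, and the argument controls only one such character at a time.

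Childers \cite{childers} extended the construction to split reductive groups over Galois CM fields $F$ such that the primes above $p$ split in $F/F^+$. For residual representations which are non-split at $p$, he obtained families whose geometric points of parallel weight lie in a rigid analytic subspace of positive codimension. A subspace of this kind may still be Zariski dense. On the automorphic side, Serban \cite{serban} combined a $p$-adic Manin--Mumford theorem with computation to show that three particular Bianchi families have finitely many classical points.

We show that the set of geometric points can be made empty.

\subsection{Numerology}
Let $G/\O$ be split connected reductive, and write $G^{\mathrm{ad}}=\prod_iG_i$ with $G_i$ simple. Let $\t_i\subset\b_i\subset\g_i$ be the Lie algebras of a maximal torus, a Borel subgroup and $G_i$. For a number field $F$ and a representation $\ol\rho:\Gamma_F\to G(k)$, put
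\[
n_i=[F:\Q]\dim\t_i,\qquad r_i=[F:\Q]\dim\b_i-\sum_{v\mid\infty}h^0(\Gamma_{F_v},\g_i),
\]
and let $n=\sum n_i$ and $r=\sum r_i$. The weights of nearly ordinary deformations are parametrized by $\Lambda=\O\lb W_1,\dots,W_n\rb$, and $r$ is the expected relative dimension of a nearly ordinary deformation ring. One always has $r_i\le n_i$. If $G$ is not a torus, then $r=n$ exactly when $F$ is totally real and $\ol\rho$ is odd. If $F$ is totally imaginary, then $r_i=n_i/2$.

Let $\Sigma$ be a finite set of primes containing those above $p$ and those where $\ol\rho$ ramifies. For a finite set $Q$ of auxiliary primes, let $R_Q^{\ord}$ be the universal ring for deformations with fixed similitude character which are unramified outside $\Sigma\cup Q$, nearly ordinary above $p$, and of Ramakrishna type at $Q$. Nothing is imposed at the other primes of $\Sigma$. Imposing minimal ramification there gives a quotient $R_Q^{\min}$. Rings of this second kind are the ones used in \cite{cm,childers}. The definitions are recalled in \S\S\ref{notation}--\ref{ram}.

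\begin{thm}\label{main}
There is a constant $c_G$, depending only on the root datum of $G$, with the following property. Let $F$ be a number field with $[F(\mu_p):F]>c_G$, and let $\ol\rho:\Gamma_{F,\Sigma}\to G(k)$ satisfy the conditions below.
\begin{enumerate}
\item The image of $\ol\rho$ contains $G^{\mathrm{der}}(k)$, or merely the image of $G^{\mathrm{sc}}(k)$.
\item For each $v\mid p$, $\ol\rho(\Gamma_{F_v})$ lies in a Borel subgroup $B_v(k)$, and
\[
\textup{(REG)}\quad H^0(\Gamma_{F_v},\g/\b_v)=0,\qquad
\textup{(REG*)}\quad H^0(\Gamma_{F_v},(\g/\b_v)(1))=0 .
\]
\item All $r_i\ge0$, and $r<n$. This is automatic if $F$ is totally imaginary and $G$ is not a torus.
\end{enumerate}
Then each of the following holds for a suitable set $Q$, and in each case the ring is finite over $\Lambda$.
\begin{enumerate}
\item[(a)] $R_Q^{\min}\cong\O\lb X_1,\dots,X_r\rb$. This ring has no Hodge--Tate $\ol\Q_p$-point, except possibly when $k=\F_p$ and $p$ splits completely in $F$. In every case in which $F$ has a complex place, it has no Hodge--Tate point of parallel weight.
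\item[(b)] $R_Q^{\min}$ is regular, flat over $\O$ of relative dimension $r$, and has no Hodge--Tate $\ol\Q_p$-point.
\item[(c)] $R_Q^{\ord}$ is a complete intersection, flat over $\O$ of relative dimension $r$, and has no Hodge--Tate $\ol\Q_p$-point.
\end{enumerate}
\end{thm}

The hypotheses of the main theorem of \cite{childers} imply (1)--(3); for (2), see the proof of that theorem in \cite[\S8]{childers}. So part (a) replaces ``has positive codimension'' in that theorem by ``is empty''. It also removes the assumptions that $F$ is CM, that $F$ is Galois, that the primes above $p$ split, and that $\ol\rho$ is non-split. The assumption made there on primes away from $p$ is unnecessary by \cite{bct}. For $G=\GL_2$ and $p$ large, part (a) proves the assertion of Calegari and Mazur, with parallel weight understood as in \cite{loeffler,childers}; see Remark \ref{tres}.

Condition (3) cannot be weakened to allow odd $\ol\rho$. A finite $\Lambda$-algebra of relative dimension $n$ has points of every weight, and nearly ordinary points of suitable regular dominant weight are de Rham \cite[Lemma 4.8]{pat}.

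\begin{cor}\label{maincor}
Let $F$ be CM, and let $R$ be any of the rings in Theorem \ref{main}.
\begin{itemize}
\item No point of $R$ arises from a pure motive.
\item If $G$ is a general linear group, no point of $R$ is attached to a regular algebraic cuspidal automorphic representation.
\end{itemize}
\end{cor}

Indeed, all such representations are Hodge--Tate of parallel weight. For motives see \cite[\S6]{childers}. For automorphic representations this follows from the theorem of A'Campo, Hevesi, Thorne and Whitmore \cite[\S1.2]{ahtw}, which says that they are de Rham with the predicted weights, together with Clozel's purity lemma.

The theorem concerns well-chosen sets $Q$. It does not classify the families with dense automorphic points, which is the subject of \cite[Conj.~1.3]{cm}. In the exceptional case of (a) we do not exclude Hodge--Tate points of non-parallel weight; see Remark \ref{exceptional}.

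\subsection{The method}
The arguments of \cite{cm,childers} adjust the tangent space of the deformation ring. We adjust its equations to arbitrary order. Suppose that $G$ is simple and adjoint. Let $P$ be the completed tensor product of the versal deformation rings of the $\ol\rho|_{\Gamma_{F_v}}$ for $v\in\Sigma$. Let $\rho_v:\Gamma_{F_v}\to G(P)$ be the versal lifts, and put
\[
e=\sum_{v\in\Sigma}h^0(\Gamma_{F_v},\g)+\sum_{v\mid\infty}h^0(\Gamma_{F_v},\g).
\]
Let $R_Q$ be the universal ring for deformations which are unramified outside $\Sigma\cup Q$ and of Ramakrishna type at $Q$, with no condition at $\Sigma$.

\begin{thm}\label{approx}
Assume that $G$ is simple and adjoint, that $[F(\mu_p):F]>c_G$, and that condition \textup{(1)} of Theorem \ref{main} holds. Let $f_1,\dots,f_e\in\m_P$ and $N\ge2$ be arbitrary. Then there are a set $Q$, elements $f_i'\equiv f_i\pmod{\m_P^N}$, and an isomorphism
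\[
R_Q\cong P/(f_1',\dots,f_e')
\]
under which the universal deformation restricts at each $v\in\Sigma$ to the class of $\rho_v$. The set $Q$ may be chosen to avoid any given finite set of primes.
\end{thm}

The proof builds on Ramakrishna's method \cite{ram}, in the form given by Patrikis \cite{pat}. It also uses a variant of the doubling argument of Khare, Larsen and Ramakrishna \cite{klr}, which Fakhruddin, Khare and Patrikis \cite{fkp} developed for general $G$ in order to prescribe a single lift locally modulo $p^N$. The closest antecedent of Theorem \ref{approx} that we know is the work of Khare and Ramakrishna \cite{kr}, which incorporates results of Lundell. For $\GL_2$ over $\Q$ they realize prescribed totally ramified discrete valuation rings as deformation rings.

To deduce Theorem \ref{main} we need equations which exclude Hodge--Tate points and still do so after a perturbation. All Hodge--Tate points have weights defined over a single finite extension of $\Q_p(\mu_{p^\infty})$. This field has finite residue field, and for large primes $\ell$ it has no element of valuation $1/\ell$. An equation $g(W_1,\dots,W_n)=p$, with $g$ a norm form of degree $\ell$, therefore has no solution in it. This deals with all finite order characters at once.

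\subsection{Organization}
Section \ref{notation} fixes notation and passes to simple adjoint groups. Section \ref{local} describes the local rings. Section \ref{ram} constructs auxiliary primes and lifts to Artinian rings, and Section \ref{s-approx} proves Theorem \ref{approx}. Section \ref{weights} studies the weights of Hodge--Tate points. Theorem \ref{main} is proved in Section \ref{absence}, and Section \ref{example} gives an example.

\section{Basic notation}\label{notation}

Coefficient rings are complete Noetherian local $\O$-algebras with residue field $k$, and $E=\O[1/p]$. A \textbf{point} of such a ring is a local $\O$-algebra map to the integers of a finite extension of $E$ in $\ol\Q_p$. The valuation $\val$ on $\ol\Q_p$ is normalized by $\val(p)=1$.

We write $\Gamma_v$ for $\Gamma_{F_v}$, and $\Gamma_{F,S}$ for the Galois group of the maximal extension unramified outside $S$ and the infinite places. The cyclotomic character is $\kappa$, and $h^i=\dim_kH^i$. Representations are continuous. The constant $c_G$ will be increased finitely many times. Since $p>c_G$, this makes $p$ as large as we need.

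Put $\wh G(A)=\ker(G(A)\to G(k))$. Lifts which are conjugate under $\wh G(A)$ are \textbf{strictly equivalent}. A \textbf{deformation condition} is a quotient of a universal lifting ring whose functor of points is stable under strict equivalence.

A \textbf{small extension} is a surjection $A'\to A$ of Artinian rings with one-dimensional kernel $k\epsilon$, together with the generator $\epsilon$. We write $1+\epsilon\g$ for the kernel of $G(A')\to G(A)$, and $\sim$ for conjugacy under this group. The lifts to $A'$ of a given representation over $A$, if any exist, form modulo $\sim$ a torsor under $H^1(\,\cdot\,,\g)$. A cocycle $h$ acts by $\rho'\mapsto(1+\epsilon h)\rho'$.

For large $p$ the isogeny $G\to G/G^{\mathrm{der}}\times\prod_iG_i$ is \'etale. Fix a lift to $\O$, unramified outside $\Sigma$, of the projection of $\ol\rho$ to $G/G^{\mathrm{der}}$. A lift of $\ol\rho$ with this similitude character is then the same thing as a family of lifts of the projections $\ol\rho_i$ to the $G_i$. We impose all local conditions factor by factor. In particular $Q=\bigsqcup_i Q_i$, where a prime of $Q_i$ carries the Ramakrishna condition for $G_i$ and the unramified condition for the other factors. Thus $R_Q^{\ord}$, $R_Q^{\min}$ and $\Lambda$ are the completed tensor products of the corresponding rings for the $\ol\rho_i$.

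\emph{From now until \S\ref{conclusion}, $G$ is simple and adjoint.} We fix a split maximal torus $T$ and a Borel subgroup containing it. We write $\n$ for the nilradical of the Borel subalgebra under consideration.

\section{Deformation theory}\label{local}

\subsection{Introduction}
We construct $P$ so that its lifting property is explicit, and then describe the two quotients of $P$ which are used in Theorem \ref{main}.

\subsection{Versal rings}
For $v\in\Sigma$ let $R_v^\Box$ be the universal lifting ring of $\ol\rho|_{\Gamma_v}$. Its tangent space is $Z^1(\Gamma_v,\g)$, and the space $B^1$ of coboundaries has dimension $b=\dim\g-h^0(\Gamma_v,\g)$. Choose $x_1,\dots,x_b$ in the maximal ideal whose differentials restrict to a basis of the dual of $B^1$. Put
\[
R_v=R_v^\Box/(x_1,\dots,x_b),\qquad P=\wh\bigotimes_{v\in\Sigma}R_v,
\]
and let $\rho_v:\Gamma_v\to G(P)$ be the tautological lift. For a deformation condition $R_v^{\Box,\mathcal P}$, put $R_v^{\mathcal P}=R_v^{\Box,\mathcal P}/(x_1,\dots,x_b)$.

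\begin{lem}\label{versal}
\leavevmode
\begin{enumerate}
\item Let $A'\to A$ be a small extension and $\pi:P\to A$ a morphism. Then $\pi'\mapsto(\pi'\rho_v)_{v\in\Sigma}$ is a bijection from the lifts $\pi':P\to A'$ of $\pi$ to the families of lifts of the $\pi\rho_v$ to $A'$, taken modulo $\sim$. This remains true if each $\rho_v$ is replaced by a $\wh G(P)$-conjugate.
\item For any deformation condition, $R_v^{\Box,\mathcal P}\cong R_v^{\mathcal P}\lb y_1,\dots,y_b\rb$, by an isomorphism which takes the universal lift to a conjugate of $\rho_v$.
\end{enumerate}
\end{lem}

\begin{proof}
A lift of $\pi\rho_v$ is given by a map $R_v^\Box\to A'$, and this map sends each $x_i$ into $k\epsilon$. Conjugation by $1+\epsilon\g$ acts on such maps through $B^1$. Each orbit contains exactly one map which kills all the $x_i$. This proves the first claim of (1). The second claim follows because, for $g\in\wh G(P)$, the coset $(1+\epsilon\g)\pi'(g)$ depends only on $\pi$.

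For (2), choose $g\in\wh G(\O\lb y_1,\dots,y_b\rb)$ whose differential identifies $k^b$ with a complement to $H^0(\Gamma_v,\g)$ in $\g$. By the same orbit argument, the map $R_v^{\Box,\mathcal P}\to R_v^{\mathcal P}\lb y_1,\dots,y_b\rb$ classifying $g\rho_vg^{-1}$ is formally smooth and bijective on tangent spaces. It is therefore an isomorphism.
\end{proof}

\subsection{Primes away from $p$}
Let $v\nmid p$. We use two known results.
\begin{itemize}
\item $R_v^\Box$ is a complete intersection, flat over $\O$ of relative dimension $\dim\g$. See \cite{dhkm,zhu}, and \cite[Rmk.~1.4]{bct} for the passage to lifting rings.
\item If $p$ is large in terms of the root datum, then $R_v^\Box$ has a canonical irreducible component which is formally smooth over $\O$. This is the minimally ramified deformation condition \cite[Thm.~1.1]{bct}.
\end{itemize}
By Lemma \ref{versal}(2), $R_v$ is a flat complete intersection of relative dimension $h^0(\Gamma_v,\g)$, and $R_v^{\min}$ is a power series ring over $\O$ in $h^0(\Gamma_v,\g)$ variables. Any other formally smooth condition of this dimension could be used in place of $R_v^{\min}$.

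\subsection{Nearly ordinary deformations}
Let $v\mid p$, and assume condition (2) of Theorem \ref{main}. Lift $B_v$ to $\O$ and identify its torus quotient with $T$. The lifts which are strictly equivalent to a $B_v$-valued one form a deformation condition. By (REG) the conjugating element is unique modulo $\wh B_v$, and the tangent space is $H^1(\Gamma_v,\b_v)\subset H^1(\Gamma_v,\g)$; see \cite[\S4.1]{pat} and \cite[\S3]{childers}. By class field theory such a lift has a well-defined character
\[
\chi_v:F_v^\times\to T(A).
\]
We call the lift \textbf{nearly ordinary} if in addition $\chi_v$ is trivial on $\mu_{p^\infty}(F_v)$. This last requirement selects a component of weight space, and it is empty unless $\mu_p\subset F_v$.

Choose a $\Z_p$-basis $u_{v,j}$, $1\le j\le[F_v:\Q_p]$, of a complement to $\mu_{p^\infty}(F_v)$ in the principal units. The \textbf{weight} of the lift is the collection of elements $\beta(\chi_v(u_{v,j}))-1$, where $\beta$ runs over the simple roots. Let $\Lambda_v$ be the power series ring over $\O$ on these coordinates. Taken over all $v\mid p$, they are the variables $W_1,\dots,W_n$ of $\Lambda$.

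\begin{lem}\label{ordlem}
$R_v^{\ord}$ is a power series ring over $\Lambda_v$ in $h^0(\Gamma_v,\g)+[F_v:\Q_p]\dim\n$ variables.
\end{lem}

\begin{proof}
The Killing form identifies $\n^*$ with $\g/\b_v$. So (REG*) and local duality give $H^2(\Gamma_v,\n)=0$. Across a small extension, any lift of the weight comes from a lift of $\chi_v$. Since $H^2(\Gamma_v,\n)=0$, this in turn comes from a $B_v$-valued lift. Hence $R_v^{\ord}$ is formally smooth over $\Lambda_v$.

The relative tangent space is the preimage in $H^1(\b_v)$ of the unramified classes in $H^1(\t)$. The exact sequence
\[
0\to H^0(\n)\to H^0(\b_v)\to\t\to H^1(\n)\to H^1(\b_v)\to H^1(\t)\to0
\]
shows that it has dimension $h^1(\n)-h^0(\n)+h^0(\b_v)$. Now use the local Euler characteristic formula, and note that $h^0(\b_v)=h^0(\g)$ by (REG).
\end{proof}

\begin{rmk}\label{tres}
Condition (REG*) is used only in Lemma \ref{ordlem}. It is enough that the connecting map $H^1_{\mathrm{ur}}(\Gamma_v,\t)\to H^2(\Gamma_v,\n)$ be surjective. The obstruction can then be removed by an unramified change of $\chi_v$, and the dimension count gives the same answer. This covers the tr\`es ramifi\'e case allowed in \cite[Thm.~1.5]{cm}.
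\end{rmk}

\subsection{Numerology}\label{numerology}
Let $P^{\ord}$ be the quotient of $P$ defined by the nearly ordinary conditions. Let $P^{\min}$ be the further quotient defined by the minimal conditions. Put
\[
m=\sum_{v\in\Sigma}h^0(\Gamma_v,\g)+[F:\Q]\dim\n,\qquad\text{so that}\qquad e=m+n-r,\quad m\ge n .
\]
We have shown that $P^{\min}\cong\Lambda\lb Y_1,\dots,Y_m\rb$. We have also shown that $P^{\ord}$ is a complete intersection, flat over $\Lambda$, with closed fiber of dimension $m$.

\section{The method of Ramakrishna}\label{ram}

\subsection{Introduction}
In this section and the next we assume only the hypotheses of Theorem \ref{approx}. The aim here is to lift $\ol\rho$ to an arbitrary Artinian ring with arbitrary behavior at $\Sigma$.

\subsection{Representations with large image}
Let $K$ be the field cut out by $\ol\rho$ and $\ol\kappa$. Put $\Delta=\Gal(K/F)\subset G(k)\times\F_p^\times$.

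\begin{lem}\label{image}
If $c_G$ is large enough, the following hold.
\begin{enumerate}
\item $\g$ and $\g^*(1)$ are non-trivial, non-isomorphic simple $\F_p[\Delta]$-modules, each with endomorphism ring $k$. Also $[\g,\g]=\g$.
\item $H^1(\Delta,\g)=H^1(\Delta,\g^*(1))=0$.
\item $\ol\rho$ does not lift to a homomorphism $\Delta\to G(\O/p^2)$.
\item There are a root $\alpha$ and an element $\sigma_0\in\Gamma_F$ of pro-order prime to $p$ such that $t=\ol\rho(\sigma_0)$ lies in $T(k)$, the roots take distinct values $\ne1$ on $t$, and $\alpha(t)=\ol\kappa(\sigma_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G^+$ be the image of $G^{\mathrm{sc}}(k)$ in $G(k)$, and let $\delta$ be the order of the center of $G^{\mathrm{sc}}$. The group $G^+$ is perfect, and $G(k)/G^+$ is abelian and killed by $\delta$. Taking commutators shows that $\Delta\supset G^+\times1$, and the index is prime to $p$. Taking $\delta$-th powers then shows that $(1,b)\in\Delta$, where $b$ is the $\delta$-th power of a generator of $\ol\kappa(\Gamma_F)$. The order of $b$ exceeds $c_G/\delta$.

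(1) For large $p$ the Lie algebra $\g$ is simple, and the adjoint representation is irreducible with restricted highest weight. By Steinberg's theorem \cite{steinberg}, its $[k:\F_p]$ Frobenius twists are absolutely irreducible and pairwise non-isomorphic as representations of $G^+$. So $\g$ and $\g^*$ are simple $\F_p[G^+]$-modules with endomorphism ring $k$. The element $(1,b)$ distinguishes $\g$ from $\g^*(1)$.

(2) The central element $(1,b)$ acts on $\g^*(1)$ by a scalar $\neq1$, which gives the second vanishing. For the first we use Guralnick's theorem \cite{guralnick}: if a finite group has no non-trivial normal $p$-subgroup, then its faithful representations of dimension at most $p-2$ in characteristic $p$ are semisimple. Applied to extensions of $k$ by $\g$, this gives $H^1(G^+,\g)=0$. Restriction from $\Delta$ to $G^+$ is injective.

(3) The group $G^+$ contains a root element $u=u_\beta(1)$, of order $p$. For $p>\dim\g$, any lift $(1+pX)u_\beta(1)$ of it has $p$-th power
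\[
\bigl(1+p(\Ad u-1)^{p-1}X\bigr)\,u_\beta(p)=u_\beta(p)\ne1 .
\]

(4) Fix a root $\alpha$, and an element $\lambda$ of the coroot lattice on which the roots take distinct values. If $b$ has large enough order, then $(\lambda(b),b^{\langle\alpha,\lambda\rangle})\in\Delta$ has the required properties. Let $\sigma_0$ be the prime-to-$p$ part of any lift of this element to $\Gamma_F$.
\end{proof}

\subsection{Ramakrishna primes}
Let $g\in G(A)$ lift $t$. By Hensel's lemma, $\Ad g$ has a unique eigenvalue $a(g)\in A^\times$ lifting the simple eigenvalue $\alpha(t)$. It is invariant under $\wh G(A)$-conjugation. Let $s:\g\to k$ be the non-zero linear form which equals $d\alpha$ on $\t$ and vanishes on the root spaces. Then $s(X)$ is the diagonal entry of $\mathrm{ad}\,X$ at $\g_\alpha$. Hence over a small extension we have
\begin{equation}\label{perturb}
a\bigl((1+\epsilon X)g\bigr)=(1+\epsilon s(X))\,a(g).
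\end{equation}

\begin{defn}
An \textbf{auxiliary prime} is a prime $q\notin\Sigma$, together with a decomposition group and an arithmetic Frobenius lift $\sigma_q$ which has the same image as $\sigma_0$ in $\Delta$. A lift $\rho$ is of \textbf{Ramakrishna type} at $q$ if $a(\rho(\sigma_q))=\Nq$.

A lift of $\ol\rho$ has \textbf{type $Q$} if it is unramified outside $\Sigma\cup Q$ and of Ramakrishna type at each $q\in Q$. Since $H^0(\Gamma_F,\g)=0$, the deformations of type $Q$ are represented by a ring $R_Q$.
\end{defn}

The next lemma shows that this is the condition used in \cite{pat,childers}.

\begin{lem}\label{ramlocal}
Every lift of $\ol\rho|_{\Gamma_q}$ is strictly equivalent to one with values in $TU_\alpha$. A lift of Ramakrishna type over $A$ lifts to one of Ramakrishna type over any Artinian ring surjecting onto $A$.
\end{lem}

\begin{proof}
Inertia acts through its pro-$p$ quotient. A generator $\gamma$ of this quotient satisfies $\sigma_q\gamma\sigma_q^{-1}=\gamma^{\Nq}$. Since $\Ad t-1$ is invertible on $\g/\t$, we may conjugate so that $\rho(\sigma_q)\in T(A)$. We claim that $\rho(\gamma)\in U_\alpha(A)$. By induction on the length of $A$ we may write $\rho(\gamma)=(1+\epsilon X)u_\alpha(y)$. The relation gives $(\Ad t-\Nq)X\in\g_\alpha$, so $X\in\g_\alpha$, as claimed.

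Up to strict equivalence, a lift of Ramakrishna type is therefore given by an arbitrary $y\in\m_A$ and a lift $\tilde t\in T(A)$ of $t$ with $\alpha(\tilde t)=\Nq$. Both can be lifted, since $\alpha$ is smooth.
\end{proof}

Let $A'\to A$ be a small extension, and let $\rho'$ be a lift to $A'$ whose reduction to $A$ has Ramakrishna type at $q$. Define its \textbf{defect} $D_q(\rho')\in k$ by
\[
a(\rho'(\sigma_q))=(1+\epsilon D_q(\rho'))\,\Nq .
\]
By \eqref{perturb},
\[
D_q\bigl((1+\epsilon h)\rho'\bigr)=D_q(\rho')+s_q(h),\qquad\text{where } s_q(h)=s(h(\sigma_q)).
\]
The form $s_q$ is well defined on $H^1(\Gamma_q,\g)$, and it is non-zero on the unramified classes.

Fix bases $X_\alpha$ of $\g_\alpha$ and of $k(1)$. Evaluation at $X_\alpha$ identifies the $\Gamma_q$-coinvariants of $\g^*(1)$ with $k$. Hence
\[
\theta_q(\phi)=\phi(\sigma_q)(X_\alpha)
\]
defines an isomorphism $H^1_{\mathrm{ur}}(\Gamma_q,\g^*(1))\cong k$. By local duality, $H^1_{\mathrm{ur}}(\Gamma_q,\g)$ has codimension one in $H^1(\Gamma_q,\g)$. Moreover there is a ramified class $\eta_q$ with $\langle\eta_q,\phi\rangle=\theta_q(\phi)$ for all unramified $\phi$.

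\begin{lem}\label{full}
Let $\rho$ be a lift of type $Q$ to an Artinian ring $A$, and suppose that $R_Q\to A$ is surjective. Then $\rho(\Gamma_{K(\mu_{p^\infty})})=\wh G(A)$.
\end{lem}

\begin{proof}
The group $\wh G(A)$ has a filtration with graded pieces $\g\otimes\m_A^i/\m_A^{i+1}$, on which the commutator induces the Lie bracket. Since $[\g,\g]=\g$, we may assume that $\m_A^2=0$.

By Lemma \ref{image}(1), $\rho(\Gamma_K)=\g\otimes I$ for a subspace $I\subset\m_A$. Suppose that $I\ne\m_A$. Then $A$ has a quotient $k[\epsilon]$ or $\O/p^2$ over which $\rho$ factors through $\Delta$. The second case is excluded by Lemma \ref{image}(3). In the first case the deformation is trivial by Lemma \ref{image}(2), contrary to the surjectivity of $R_Q\to k[\epsilon]$.

So $\rho(\Gamma_K)=\g\otimes\m_A$. The quotient of this module by $\rho(\Gamma_{K(\mu_{p^\infty})})$ has trivial $\Delta$-action, and is therefore zero.
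\end{proof}

\subsection{Choosing one prime}\label{oneprime}
Let $S\supset\Sigma$ be finite, and let $\rho:\Gamma_{F,S}\to G(A)$ be a lift of $\ol\rho$. Let $M$ be the fixed field of $\ker\rho\cap\ker\kappa$. Suppose that $A'\to A$ is a small extension and that $\rho':\Gamma_F\to G(A')$ lifts $\rho$. Then
\[
\rho'|_{\Gamma_M}=1+\epsilon\,\psi(\rho')
\]
for a $\Gamma_F$-equivariant homomorphism $\psi(\rho'):\Gamma_M\to\g$.

\begin{prop}\label{cheb}
Let $\rho_1,\dots,\rho_j$, with $j\ge0$, be lifts of $\rho$ to $A'$ such that the $\psi(\rho_i)$ are linearly independent over $k$. Let $c_1,\dots,c_j\in k$, and let $\theta$ be a linear form on $H^1(\Gamma_{F,S},\g^*(1))$. Then there are infinitely many auxiliary primes $q\notin S$ such that
\begin{enumerate}
\item $\rho$ has Ramakrishna type at $q$, and $D_q(\rho_i)=c_i$ for all $i$;
\item $\theta_q=\theta$ on $H^1(\Gamma_{F,S},\g^*(1))$.
\end{enumerate}
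Given $z\in\bigoplus_{v\in S}H^1(\Gamma_v,\g)$, one may require in place of \textup{(2)} that
\begin{enumerate}
\item[(2$'$)] some class in $H^1(\Gamma_{F,S\cup\{q\}},\g)$ is ramified at $q$ and restricts to $z$ at $S$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Gal(M/K)$ embeds equivariantly in $\wh G(A)\times\Z_p^\times$. By Lemma \ref{image}(1) it has no non-zero equivariant homomorphism to $\g^*(1)$. With Lemma \ref{image}(2), inflation-restriction gives $H^1(\Gal(M/F),\g^*(1))=0$. So cocycles $\phi_1,\dots,\phi_l$ representing a basis of $H^1(\Gamma_{F,S},\g^*(1))$ remain linearly independent on $\Gamma_M$.

The map
\[
\bigl(\psi(\rho_1),\dots,\psi(\rho_j),\phi_1,\dots,\phi_l\bigr):\Gamma_M\to\g^j\oplus\g^*(1)^l
\]
is surjective. Otherwise its image, which is an $\F_p[\Delta]$-submodule, would be killed by a non-zero map to $\g$ or to $\g^*(1)$. By Lemma \ref{image}(1) this map would give a $k$-linear relation among the $\psi(\rho_i)$ or among the $\phi_i$.

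Consider $\sigma=\gamma\sigma_0$ with $\gamma\in\Gamma_M$. The elements $a(\rho(\sigma))=a(\rho(\sigma_0))$ and $\kappa(\sigma)=\kappa(\sigma_0)$ of $A$ are roots of unity of order prime to $p$ with the same reduction. They are therefore equal. We also have
\[
\rho_i(\sigma)=\bigl(1+\epsilon\psi(\rho_i)(\gamma)\bigr)\rho_i(\sigma_0),\qquad \phi_i(\sigma)=\phi_i(\gamma)+\phi_i(\sigma_0).
\]
By \eqref{perturb} and the surjectivity above, we can choose $\gamma$ so that
\[
a(\rho_i(\sigma))=(1+\epsilon c_i)\kappa(\sigma),\qquad \phi_i(\sigma)(X_\alpha)=\theta(\phi_i)
\]
for all $i$. These conditions depend only on the image of $\sigma$ in a finite quotient of $\Gamma_F$. The \v Cebotarev density theorem now gives (1) and (2).

For (2$'$), take $\theta(\phi)=-\sum_{v\in S}\langle z_v,\phi\rangle$. By Poitou--Tate duality the sequence
\[
H^1(\Gamma_{F,S\cup\{q\}},\g)\to\bigoplus_{v\in S}H^1(\Gamma_v,\g)\oplus\frac{H^1(\Gamma_q,\g)}{H^1_{\mathrm{ur}}(\Gamma_q,\g)}\to H^1(\Gamma_{F,S},\g^*(1))^*
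\]
is exact. By (2), the element $(z,\eta_q)$ maps to zero.
\end{proof}

Let $\Sha^i_S$ denote the classes in $H^i(\Gamma_{F,S},\,\cdot\,)$ which are trivial at every $v\in S$. Call $Q$ \textbf{large} if $\Sha^1_{\Sigma\cup Q}(\g^*(1))=0$. This group can only shrink when primes are added, so a set containing a large set is large.

\begin{cor}\label{large}
Let $\rho$ be a lift of type $Q$ to an Artinian ring $A$.
\begin{enumerate}
\item There is a large set $Q'\supset Q$ such that $\rho$ has type $Q'$.
\item Suppose that $Q$ is large. Let $\tilde A\to A$ be a surjection whose kernel is killed by $\m_{\tilde A}$. If $\rho|_{\Gamma_v}$ lifts to $\tilde A$ for all $v\in\Sigma$, then $\rho$ lifts to a homomorphism $\Gamma_{F,\Sigma\cup Q}\to G(\tilde A)$.
\end{enumerate}
\end{cor}

\begin{proof}
Given a non-zero $\phi\in\Sha^1_{\Sigma\cup Q}(\g^*(1))$, use Proposition \ref{cheb} with $j=0$ to add a prime with $\theta_q(\phi)\ne0$. Repeating this proves (1). In (2), the obstruction is trivial at $\Sigma$ by assumption, and at $Q$ by Lemma \ref{ramlocal}. It vanishes because $\Sha^2_{\Sigma\cup Q}(\g)$ is dual to $\Sha^1_{\Sigma\cup Q}(\g^*(1))$.
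\end{proof}

\subsection{Lifting with prescribed local behavior}
Proposition \ref{cheb} gives no control over the value of $s_q$ on the new class in (2$'$). As in \cite{klr}, we get around this by using two primes at which the unknown quantities agree.

\begin{prop}\label{lift}
Let $A'\to A$ be a small extension and $\rho$ a lift of type $Q$ to $A$. For each $v\in\Sigma$, let $\rho_v'$ be a lift of $\rho|_{\Gamma_v}$ to $A'$. Then $\rho$ has a lift $\rho'$ to $A'$, of some type $Q'\supset Q$, with $\rho'|_{\Gamma_v}\sim\rho'_v$ for all $v\in\Sigma$.
\end{prop}

\begin{proof}
By Corollary \ref{large} we may assume that $Q$ is large, and choose a lift $\rho_0$ of $\rho$ to $A'$ which is unramified outside $S=\Sigma\cup Q$. For $v\in Q$, choose a lift $\rho'_v$ of $\rho|_{\Gamma_v}$ of Ramakrishna type. For $v\in S$, define $z_v$ by $(1+\epsilon z_v)\rho_0|_{\Gamma_v}\sim\rho_v'$.

We construct distinct auxiliary primes $q_1,q_2,\dots$ outside $S$, at which $\rho$ has Ramakrishna type, and lifts $\rho_j=(1+\epsilon h_j)\rho_0$. Writing $c_j=D_{q_j}(\rho_j)$, we require that
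\begin{enumerate}
\item[(i)] $h_j$ is ramified at $q_j$, is unramified outside $S\cup\{q_j\}$, and restricts to $z_v$ at each $v\in S$;
\item[(ii)] $D_{q_i}(\rho_j)=D_{q_j}(\rho_i)=-c_i$ for $1\le i<j$.
\end{enumerate}
Suppose that this has been done for all indices less than $j$. The inertia group at $q_i$ lies in $\Gamma_M$, and $\psi(\rho_i)$ is the only one of $\psi(\rho_1),\dots,\psi(\rho_{j-1})$ which is non-zero on it. So these homomorphisms are linearly independent. For $i<j$ choose an unramified class $z_{q_i}$ with
\[
s_{q_i}(z_{q_i})=-c_i-D_{q_i}(\rho_0).
\]
Apply Proposition \ref{cheb}, in the form (2$'$), to the set $S\cup\{q_1,\dots,q_{j-1}\}$, the classes $z$, and the lifts $\rho_1,\dots,\rho_{j-1}$ with prescribed defects $-c_i$. This gives $q_j$ and $h_j$ satisfying (i) and (ii).

Since $k$ is finite, $c_i=c_j$ for some $i<j$. Put
\[
\rho'=\bigl(1+\tfrac12\epsilon(h_i+h_j)\bigr)\rho_0 .
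\]
Then $\rho'|_{\Gamma_v}\sim\rho_v'$ for all $v\in S$. The defects of $\rho'$ at $q_i$ and $q_j$ are $\frac12(c_i-c_i)=0$ and $\frac12(-c_i+c_j)=0$. So $\rho'$ has type $Q\cup\{q_i,q_j\}$.
\end{proof}

\section{Prescribing the deformation ring}\label{s-approx}

\subsection{Introduction}
Proposition \ref{lift} makes any Artinian quotient $A$ of $P$ into a quotient of some $R_Q$. To prove Theorem \ref{approx} we must also prevent $R_Q$ from being larger than intended. The unwanted small extensions of $A$ are detected by a vector space which behaves like a Selmer group, and we annihilate it with further primes.

\subsection{A Selmer group of small extensions}\label{selmer}
Write $\m=\m_P$. Let $N\ge2$, let $J$ be an ideal with $\m^N\subset J\subset\m$, and let $\pi:P\to A=P/J$ be the projection. Suppose that $Q$ is large, and that $\rho$ is a lift of type $Q$ to $A$ with $\rho|_{\Gamma_v}$ strictly equivalent to $\pi\rho_v$ for all $v\in\Sigma$. After conjugating the $\rho_v$ we may assume that $\rho|_{\Gamma_v}=\pi\rho_v$.

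The map $R_Q\to A$ is surjective. Indeed, a tangent vector $A\to k[\epsilon]$ is determined by its composite with $\pi$. By Lemma \ref{versal}(1) it is therefore determined by the local deformations which it induces, and hence by its composite with $R_Q\to A$.

Put
\[
\tilde A=P/(\m J+\m^N),\qquad V=\Hom_k\bigl(J/(\m J+\m^N),k\bigr).
\]
For $u\in V$, form the pushout
\[
A_u=(\tilde A\oplus k\epsilon)/\{x-u(x)\epsilon: x\in J\tilde A\}.
\]
It is a small extension of $A$ with $\m_{A_u}^N=0$, and it comes with a map $\pi_u:P\to A_u$. By Corollary \ref{large}(2) we may fix a lift $\tilde\rho:\Gamma_{F,\Sigma\cup Q}\to G(\tilde A)$ of $\rho$. Let $\rho_u$ be its image over $A_u$, and put $\rho_{u,h}=(1+\epsilon h)\rho_u$. Define
\[
\Phi_Q:V\oplus H^1(\Gamma_{F,\Sigma\cup Q},\g)\to\bigoplus_{v\in\Sigma}H^1(\Gamma_v,\g)\oplus k^Q
\]
as follows. The component of $\Phi_Q(u,h)$ at $v\in\Sigma$ is the class $z_v$ for which $\rho_{u,h}|_{\Gamma_v}\sim(1+\epsilon z_v)\pi_u\rho_v$. The component at $q\in Q$ is $D_q(\rho_{u,h})$.

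The map $\Phi_Q$ is linear. Indeed, $h$ contributes its restrictions and the values $s_q(h)$. The contribution of $u$ is obtained by applying $u$ to the corresponding invariants of $\tilde\rho$, which lie in $H^1(\Gamma_v,\g)\otimes V^*$ and in $V^*$.

\begin{lem}\label{phi}
\leavevmode
\begin{enumerate}
\item $\dim\ker\Phi_Q-\dim\coker\Phi_Q=\dim V-e$.
\item If $(u,h)\in\ker\Phi_Q$ is non-zero, then the map $R_Q\to A_u$ classifying $\rho_{u,h}$ is surjective.
\item $\ker\Phi_Q=0$ if and only if $R_Q/\m_{R_Q}^N\to A$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The modules $\g$ and $\g^*(1)$ have no global invariants, and $Q$ is large. So Wiles's formula, with no local conditions, reads
\[
h^1(\Gamma_{F,\Sigma\cup Q},\g)=\sum_{v\in\Sigma\cup Q}\bigl(h^1(\Gamma_v,\g)-h^0(\Gamma_v,\g)\bigr)-\sum_{v\mid\infty}h^0(\Gamma_v,\g).
\]
Each $q\in Q$ contributes $1$ to the first sum, and (1) follows.

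(2) Suppose that the map is not surjective. Then its image projects isomorphically to $A$ and defines a section $\iota:A\to A_u$. The lift $\rho_{u,h}$ is strictly equivalent to one with values in $G(\iota A)$. Since $\wh G(A_u)=(1+\epsilon\g)\wh G(\iota A)$, it follows that $\rho_{u,h}\sim\iota\rho$. Hence $\pi_u\rho_v\sim\iota\pi\rho_v$ for all $v\in\Sigma$, and Lemma \ref{versal}(1) gives $\pi_u=\iota\pi$. This forces $u=0$ and $\rho_u=\iota\rho$. Then $h=0$ as well.

(3) If $\ker\Phi_Q\ne0$, then by (2) the ring $R_Q/\m_{R_Q}^N$ surjects onto some $A_u$, which is longer than $A$.

Conversely, suppose that $R_Q/\m_{R_Q}^N\to A$ is not injective. Then its source has a quotient $A'$ which is a small extension of $A$. Represent the universal deformation over $A'$ by a lift $\rho'$ of $\rho$. Lemma \ref{versal}(1) gives $\pi':P\to A'$ lifting $\pi$, with $\pi'\rho_v\sim\rho'|_{\Gamma_v}$. The restriction of $\pi'$ to $J$ has the form $u\epsilon$ with $u\in V$, and this identifies $(A',\pi')$ with $(A_u,\pi_u)$. Then $\rho'=\rho_{u,h}$ for some $h$, and $(u,h)\in\ker\Phi_Q$. This element is non-zero, because $\rho_{0,0}$ is defined over a proper subring of $A_0$, whereas $R_Q\to A'$ is surjective.
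\end{proof}

\begin{prop}\label{kill}
If $\dim V\le e$, then there is a set $Q'\supset Q$ such that $\rho$ has type $Q'$ and $\ker\Phi_{Q'}=0$.
\end{prop}

\begin{proof}
We keep $\rho$ and $\tilde\rho$ fixed and show how to shrink a non-zero kernel. Let $0\ne(u,h)\in\ker\Phi_Q$. By Lemmas \ref{phi}(2) and \ref{full}, the image of $\Gamma_{K(\mu_{p^\infty})}$ under $\rho_{u,h}$ contains $1+\epsilon\g$. Hence $\psi(\rho_{u,h})\ne0$.

By Lemma \ref{phi}(1), $\Phi_Q$ is not surjective. The forms $s_q$ define a surjection from $\bigoplus_{v\in\Sigma\cup Q}H^1(\Gamma_v,\g)$ to the target of $\Phi_Q$. Choose $z$ whose image $\ol z$ lies outside the image of $\Phi_Q$. Proposition \ref{cheb} gives a new prime $q$ at which $\rho$ has Ramakrishna type and $D_q(\rho_{u,h})=1$. It also gives a class $h_q$ which is ramified at $q$ and restricts to $z$.

The unramified classes at $q$ have codimension one, so
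\[
H^1(\Gamma_{F,\Sigma\cup Q\cup\{q\}},\g)=H^1(\Gamma_{F,\Sigma\cup Q},\g)\oplus kh_q .
\]
If $(u',h'+ch_q)$ lies in $\ker\Phi_{Q\cup\{q\}}$, then $\Phi_Q(u',h')+c\ol z=0$, and so $c=0$. Thus $\ker\Phi_{Q\cup\{q\}}\subset\ker\Phi_Q$. The inclusion is strict, because $D_q(\rho_{u,h})\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}
Take $J=(f_1,\dots,f_e)+\m^N$. Write $A=P/J\to k$ as a composite of small extensions. At each stage apply Proposition \ref{lift}, using suitable conjugates of the $\rho_v$ as the local lifts. Then apply Corollary \ref{large}(1). This produces $Q$ and $\rho$ as in \S\ref{selmer}. Since $\dim V\le e$, Proposition \ref{kill} and Lemma \ref{phi}(3) allow us to enlarge $Q$ so that
\[
R_Q/\m_{R_Q}^N\cong A .
\]
Every prime was chosen from an infinite set, so any given finite set can be avoided.

Applying Lemma \ref{versal}(1) repeatedly and passing to the limit, we lift $\pi$ to a map $P\to R_Q$ which takes each $\rho_v$ to a lift strictly equivalent to the restriction of the universal deformation. This map is surjective because $N\ge2$. Its kernel $J_Q$ satisfies $J_Q+\m^N=J$.

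We claim that $J_Q$ is generated by $e$ elements. By the Artin--Rees lemma there is an $N'\ge2$ with $J_Q\cap\m^{N'}\subset\m J_Q$. Apply \S\ref{selmer} to the exponent $N'$, the ideal $J_Q+\m^{N'}$, and the universal deformation modulo $\m_{R_Q}^{N'}$. The space $V$ is now dual to $J_Q/\m J_Q$. The kernel of $\Phi_Q$ vanishes by Lemma \ref{phi}(3), so Lemma \ref{phi}(1) gives $\dim V\le e$. This proves the claim.

We now have two surjections $P^e\to J/\m^N$, one given by the $f_i$ and one by generators of $J_Q$. Over a local ring, two surjections from the same finite free module onto a module differ by an automorphism of the free module. So we may change the generators of $J_Q$ to generators $f_i'\equiv f_i\pmod{\m^N}$. \qed

\section{Weights}\label{weights}

\subsection{Introduction}
We record the arithmetic constraints on the weight of a Hodge--Tate point. We then construct maps to weight space which meet these constraints only near one prescribed weight.

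\subsection{Hodge--Tate cocharacters}
Let $W\in\ol\Q_p^{\,n}$ be a weight, so that all $\val(W_j)>0$. It determines characters $\chi_v$ of the principal units. There are unique elements $\mu_\tau(W)\in X_*(T)\otimes\ol\Q_p$, indexed by the embeddings $\tau:F\to\ol\Q_p$, such that
\[
\log\beta(\chi_v(u))=\sum_{\tau:F_v\to\ol\Q_p}\langle\beta,\mu_\tau(W)\rangle\,\tau(\log u)
\]
for all roots $\beta$ and principal units $u$. They are linear functions of the $\log(1+W_j)$, and hence continuous in $W$.

Suppose that $W$ is the weight of a nearly ordinary point which is Hodge--Tate at all $v\mid p$. Each $\beta\circ\chi_v$ is a subquotient of the adjoint representation, so it is Hodge--Tate. By Tate's theorem \cite[Ch.~III, \S1.2]{serre} it is locally algebraic. Thus $\mu_\tau(W)\in X_*(T)$, and on principal units
\begin{equation}\label{localg}
\beta(\chi_v(u))\in\mu_{p^\infty}\cdot\prod_\tau\tau(u)^{\langle\beta,\mu_\tau(W)\rangle}.
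\end{equation}
The number
\[
\|\mu_\tau(W)\|^2=\sum_\beta\langle\beta,\mu_\tau(W)\rangle^2,
\]
where $\beta$ runs over all roots, is then the sum of the squares of the $\tau$-labeled Hodge--Tate weights of the adjoint representation.

\begin{defn}
A Hodge--Tate point has \textbf{parallel weight} if, for some isomorphism $\ol\Q_p\cong\C$ and every $\tau$, the Hodge--Tate cocharacter at $\tau$ is conjugate in the adjoint group to the inverse of the one at the complex conjugate $\ol\tau$.
\end{defn}

For CM fields this is implied by the condition of the same name in \cite{childers}. It forces $\|\mu_\tau(W)\|^2=\|\mu_{\ol\tau}(W)\|^2$.

\subsection{Valuations}
Let $E_1/E$ be a finite extension containing all conjugates of $F$. Put
\[
L=E_1(\mu_{p^\infty}),\qquad \Xi=\mu_{p^\infty}\cdot(1+\m_{E_1})\subset L^\times .
\]
Call a weight $W$ \textbf{arithmetic} if $1+W_j\in\Xi$ for all $j$. By \eqref{localg}, every Hodge--Tate point has arithmetic weight.

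\begin{lem}\label{valuations}
The residue field $k_L$ of $L$ is finite. Given $C>0$, every sufficiently large prime $\ell$ has the following properties.
\begin{enumerate}
\item $\val(L^\times)\subset\Z_{(\ell)}$.
\item If $\xi\in\Xi$ and $\val(\xi-1)\in\ell\Z_{(\ell)}$, then $\val(\xi-1)\ge C$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $L$ is finite over $\Q_p(\mu_{p^\infty})$, which has residue field $\F_p$ and value group $\frac1{p-1}\Z[1/p]$. This gives the first claim and (1).

For (2), write $\xi=\zeta u$ with $\zeta\in\mu_{p^\infty}$ and $u\in1+\m_{E_1}$. For all but finitely many $\zeta$, the valuation of $\zeta-1$ is smaller than that of a uniformizer of $E_1$. In that case $\val(\xi-1)=\val(\zeta-1)$, which has numerator $1$. The remaining $\xi$ lie in one finite extension of $\Q_p$, so they give only finitely many valuations below $C$. Take $\ell$ larger than the numerators of these.
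\end{proof}

\begin{lem}\label{norm}
Let $k'$ be a finite field of characteristic $p$, let $s\ge1$, and let $\ell>\max(s,[k':\F_p])$ be prime. There is a form $g\in\Z[X_1,\dots,X_s]$ of degree $\ell$ such that
\[
\val g(x)=\ell\min_i\val(x_i)
\]
for every non-zero $x\in\ol\Q_p^{\,s}$ whose class in projective space reduces to a $k'$-point.
\end{lem}

\begin{proof}
Restrict the norm form of $\F_{p^\ell}/\F_p$ to a subspace of dimension $s$, and lift it to $\Z$. Since $\F_{p^\ell}\otimes_{\F_p}k'$ is a field, this form has no non-trivial zero over $k'$.
\end{proof}

\subsection{Confining the arithmetic weights}

\begin{prop}\label{confine}
Let $0\le r<n$ and $R=\O\lb X_1,\dots,X_r\rb$. Let $w\in(p\O)^n$ and $C>0$. Then there are $\varphi_1,\dots,\varphi_n\in\m_R$ and $N\ge2$ with the following property. Suppose that a morphism $\Lambda\to R$ satisfies $W_j\equiv\varphi_j\pmod{\m_R^N}$ for all $j$. Then $R$ is finite over $\Lambda$, and every point $x$ of $R$ with arithmetic weight satisfies
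\[
\val(W_j(x)-w_j)\ge C\quad\text{for all }j .
\]
\end{prop}

\begin{proof}
If $r=0$, take $\varphi=w$ and $N\ge\max(C,2)$. Suppose that $r\geq 1$. Choose $\ell\ge C$ as in Lemma \ref{valuations}. Let $k'$ be a finite field containing all $\ell$-th roots of elements of $k_L$. Let $g$ be a form in $r$ variables, of prime degree $\ell'>\ell$, given by Lemma \ref{norm} for $k'$. Put
\[
\varphi_j=w_j+X_j^\ell\quad(j\le r),\qquad \varphi_{r+1}=w_{r+1}+g(X),\qquad\varphi_j=w_j\quad(j>r+1),
\]
and take $N>\max(\ell',r\ell)$. The ideal $(p,X_1^\ell,\dots,X_r^\ell)$ contains $\m_R^{r\ell}$. By Nakayama's lemma it equals $(p,W_1,\dots,W_r)$. So $R$ is finite over $\Lambda$.

Let $x=(x_1,\dots,x_r)$ have arithmetic weight. Put $y_j=W_j(x)-w_j\in L$ and $\omega=\min_i\val(x_i)$. Elements of $\m_R^N$ have valuation at least $N\min(\omega,1)$ at $x$. If $\omega\ge1$, it follows that all $\val(y_j)\ge\ell\ge C$.

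Suppose that $\omega<1$, and choose $i$ with $\val(x_i)=\omega$. The error terms have valuation greater than $\ell'\omega$. So $\val(y_j)\ge\ell\omega$ for all $j$, with equality for $j=i$. For $j\le r$, the elements $y_j/y_i\in L$ and $(x_j/x_i)^\ell$ have the same reduction. Hence $x$ reduces to a $k'$-point of projective space, and Lemma \ref{norm} gives $\val(y_{r+1})=\ell'\omega$.

By Lemma \ref{valuations}(1) we get $\omega\in\Z_{(\ell)}$. Therefore $\val(y_i)=\ell\omega\in\ell\Z_{(\ell)}$. Finally $y_i=(1+w_i)(\xi-1)$, where $\xi=(1+W_i(x))/(1+w_i)\in\Xi$. Lemma \ref{valuations}(2) gives $\ell\omega\ge C$.
\end{proof}

\begin{lem}\label{center}
\leavevmode
\begin{enumerate}
\item If $k\ne\F_p$, or if $p$ does not split completely in $F$, then there is a $w\in(p\O)^n$ with $\mu_\tau(w)\notin X_*(T)\otimes\Z_p$ for some $\tau$.
\item If $p$ splits completely in $F$, then there is a $w\in(p\O)^n$ for which the numbers $\|\mu_\tau(w)\|^2$ are pairwise distinct.
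\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $v\mid p$ such that $E\ne\Q_p$ or $F_v\ne\Q_p$. A $\Q_p$-linear map $\lambda:F_v\to E$ can be written uniquely as $\sum_\tau a_\tau\tau$ with $a_\tau\in\ol\Q_p$. Suppose that the $a_\tau$ lay in $\Q_p$ for every $\lambda$. Counting dimensions would give $E=\Q_p$, and would show that each $\tau$ is one of the maps $\lambda$. Then $F_v=\Q_p$, a contradiction.

So some $\lambda$ has a coefficient $a_\tau\notin\Q_p$. For one simple root $\beta$, put $\beta(\chi_v(u))=\exp(p^j\lambda(\log u))$ with $j$ large. Let the remaining coordinates of $w$ be zero.

(2) Take $\chi_v(u)=\lambda_v(u)$, where the $\lambda_v$ are distinct positive multiples of one non-zero cocharacter.
\end{proof}

\section{Absence of geometric points}\label{absence}

\subsection{Introduction}
Assume conditions (1) and (2) of Theorem \ref{main}, and let $*$ stand for $\ord$ or $\min$. The local conditions and the weights are invariant under strict equivalence. So, in the situation of Theorem \ref{approx}, we have $R_Q^*=R_Q\otimes_PP^*$ as $\Lambda$-algebras. Elements of $P^*$ lift to $P$. Hence, for any $f_1,\dots,f_e\in\m_{P^*}$ and $N\ge2$, we can arrange that
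\begin{equation}\label{presentation}
R_Q^*\cong P^*/(f_1',\dots,f_e'),\qquad f_i'\equiv f_i\pmod{\m_{P^*}^N}.
\end{equation}
It remains to choose the $f_i$. Recall from \S\ref{numerology} that $e=m+n-r$.

We will use the following consequence of Nakayama's lemma. If an ideal contains $\m^d$, then changing its generators by elements of $\m^{d+1}$ does not change it.

\subsection{Families with no Hodge--Tate point}

\begin{prop}\label{noHT}
Suppose that $r\ge0$. There is a set $Q$ such that $R_Q^*$ is a complete intersection, flat over $\O$ of relative dimension $r$, and finite over $\Lambda$. If $*=\min$, this ring is regular. If $r<n$, it has no Hodge--Tate point.
\end{prop}

\begin{proof}
Let $f_1,\dots,f_m$ lift a system of parameters of $P^*/\m_\Lambda P^*$. When $*=\min$, take $f_i=Y_i$. If $r=n$, these are all the equations.

If $r<n$, choose a prime $\ell$ and a form $g$ in $n$ variables which satisfy Lemma \ref{valuations}(1) and Lemma \ref{norm} for $k'=k_L$. Let $f_{m+1},\dots,f_{e-1}$ be $W_{r+2},\dots,W_n$, and put
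\[
f_e=g(W_1,\dots,W_n)-p .
\]
The coefficient of $W_{r+1}^\ell$ in $g$ is a unit. So in both cases the two ideals
\[
(f_1,\dots,f_m,p,W_1,\dots,W_n),\qquad (f_1,\dots,f_e,p,W_1,\dots,W_r)
\]
contain $\m_{P^*}^d$ for some $d\ge1$. Apply \eqref{presentation} with $N>d$, and with $N>d\ell$ if $r<n$. Write $R=R_Q^*$. Replacing the $f_i$ by the $f_i'$ changes neither of the two ideals.

The first ideal shows that
\begin{equation}\label{finite}
\m_R^d\subset(p,W_1,\dots,W_n)R ,
\end{equation}
so $R$ is finite over $\Lambda$. The second has $e+1+r=\dim P^*$ generators, and $P^*$ is a complete intersection. Hence $f_1',\dots,f_e',p,W_1,\dots,W_r$ is a regular sequence. So $R$ is a complete intersection, flat over $\O$ of relative dimension $r$. If $*=\min$, the $f_i'$ are linearly independent in $\m_{P^*}/\m_{P^*}^2$, and $R$ is regular.

Now let $r<n$, and suppose that $x$ is a Hodge--Tate point. Then $W(x)\in L^n$. Put $\omega=\min_j\val W_j(x)$, which may be infinite. We have $\val g(W(x))=\ell\omega$. This is not equal to $1$, since $1/\ell\notin\val(L^\times)$. Therefore
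\[
\val f_e(x)=\min(\ell\omega,1)\le\ell\min(\omega,1).
\]
On the other hand, $f_e$ maps into $\m_R^N$, because $f_e'$ maps to zero. By \eqref{finite},
\[
\val f_e(x)\ge\frac Nd\min(\omega,1)>\ell\min(\omega,1).
\]
This is a contradiction.
\end{proof}

\subsection{Formally smooth families}

\begin{prop}\label{smooth}
Suppose that $r\ge0$. There is a set $Q$ such that $R_Q^{\min}\cong\O\lb X_1,\dots,X_r\rb$ and this ring is finite over $\Lambda$. If $r<n$, its points satisfy the conclusions of Theorem \ref{main}\textup{(a)}.
\end{prop}

\begin{proof}
Let $\varphi_1,\dots,\varphi_n$ lie in the maximal ideal of $\O\lb X_1,\dots,X_r\rb$, and let $N\ge2$. Recall that $P^{\min}=\Lambda\lb Y_1,\dots,Y_m\rb$ with $m\ge r$. Apply \eqref{presentation} to the $e$ elements
\[
W_j-\varphi_j(Y_1,\dots,Y_r)\quad(1\le j\le n),\qquad Y_{r+1},\dots,Y_m .
\]
Together with $p,Y_1,\dots,Y_r$ they form a regular system of parameters, and so do their perturbations. Hence $R_Q^{\min}=\O\lb X_1,\dots,X_r\rb$, where $X_i$ is the image of $Y_i$. In this ring $W_j\equiv\varphi_j$ modulo the $N$-th power of the maximal ideal.

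If $r=n$, take $\varphi_j=X_j$. Suppose that $r<n$. Choose $w$ by Lemma \ref{center}(1) if it applies, and by Lemma \ref{center}(2) otherwise. In either case the stated property of $w$ is an open condition on weights. Choose $C$ so that it holds for every $W$ with all $\val(W_j-w_j)\ge C$, and take $\varphi$ and $N$ from Proposition \ref{confine}.

The weight of any Hodge--Tate point now has the same property as $w$. In case (1) this is impossible, since the $\mu_\tau$ of a Hodge--Tate point are integral. In case (2) it rules out parallel weight as soon as $\tau\ne\ol\tau$ for some $\tau$, that is, as soon as $F$ has a complex place.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}
Let $G$ be reductive again. Conditions (1) and (2) pass to each $\ol\rho_i$. By (3), all $r_i\ge0$, and $r_{i_0}<n_{i_0}$ for some $i_0$. We choose disjoint sets $Q_i$ as follows.
\begin{itemize}
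\item For (a), apply Proposition \ref{smooth} to every factor.
\item For (b), apply Proposition \ref{noHT} with $*=\min$ to the factor $i_0$, and Proposition \ref{smooth} to the others.
\item For (c), apply Proposition \ref{noHT} with $*=\ord$ to every factor.
\end{itemize}
In each case the completed tensor product has the stated ring-theoretic properties. A Hodge--Tate point of it restricts to a Hodge--Tate point of the factor $i_0$, and parallel weight is preserved by this restriction. The theorem follows. \qed

\begin{rmk}\label{exceptional}
Suppose that $k=\F_p$ and that $p$ splits completely. A power series ring then has $\Z_p$-points, and their weights are limits of regular dominant algebraic weights. So no congruence condition on the weight map can exclude all Hodge--Tate points. This is why (b) uses a regular ring which is not formally smooth.
\end{rmk}

\begin{rmk}
The version of Childers's theorem in \cite[\S8]{childers} allows the adjoint image of $\ol\rho$ to be defined, and large, over a subfield $k'\subset k$. A non-split representation lies in only one Borel subgroup, because the intersection of two distinct Borel subgroups omits a simple root group. This Borel subgroup is therefore defined over $k'$. Applying Theorem \ref{main}(a) to the adjoint projection over $k'$ and extending scalars, we obtain a family with no Hodge--Tate point of parallel weight in that setting too.
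\end{rmk}

\section{An example}\label{example}

Examples for every $G$ over suitable CM fields are given in \cite[\S9]{childers}. Here is one over an arbitrary number field $F$ with a complex place.

Let $\mathcal E/\Q$ be an elliptic curve without complex multiplication, and let $\ol\rho$ be the representation of $\Gamma_F$ on $\mathcal E[p]$. By Serre's open image theorem \cite{serre72}, $\ol\rho$ surjects onto $\GL_2(\F_p)$ for large $p$, and the primes with $a_p\in\{0,\pm1\}$ have density zero. Choose a large prime $p$ of good reduction which splits completely in $F$ and has $|a_p|\ge2$. By the Hasse bound, $a_p\not\equiv0,\pm1\pmod p$.

At each $v\mid p$ the representation is then ordinary, and $\Gamma_v$ acts on $\n$ through $\ol\kappa$ times a non-trivial unramified character. So (REG) and (REG*) hold. Here $n=[F:\Q]$, while $r$ is the number of infinite places of $F$, so $0<r<n$.

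Thus Theorem \ref{main} applies for a set of primes $p$ of positive density. The representation $\ol\rho$ has the geometric lift $T_p\mathcal E$, and it lies on the restriction to $\Gamma_F$ of a Hida family over $\Q$. Nevertheless it also has a regular nearly ordinary deformation space of relative dimension $r$ with no geometric point.

\end{document}
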